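\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\HF}{HF^\infty}
\newcommand{\HFI}{HFI^\infty}
\newcommand{\cHF}{\mathbf{HF}^\infty}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Rok}{Rok}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\rk}{rk}
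\DeclareMathOperator{\im}{im}

\title{Involutive Heegaard Floer Homology at Infinity and the Rokhlin Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \cite{HM}, Hendricks and Manolescu use the conjugation symmetry $\iota$ to define involutive Heegaard Floer homology. Its infinity flavor, $\HFI(Y,\s)$, is the same for all rational homology spheres with self-conjugate $\s$. We prove that for every closed, oriented three-manifold it is determined by the Rokhlin invariants of the spin structures inducing $\s$, viewed as a cubic function modulo affine functions. It is not determined by the integral cohomology ring. We also give an explicit formula for $\iota$ on $\HF(Y,\s)$ whenever the triple cup product is even or $b_1(Y)\leq 5$.
\end{abstract}

\section{Introduction}

Let $Y$ be a closed, connected, oriented three-manifold and let $\s$ be a self-conjugate Spin$^c$ structure. Exchanging the two sides of a Heegaard splitting gives a homotopy involution $\iota$ on the Heegaard Floer complex of $(Y,\s)$, with coefficients in $\F=\Z/2$. Involutive Heegaard Floer homology \cite{HM} is the homology of the mapping cone of $1+\iota$. It is a module over $\F[U,Q]/(Q^2)$. Its applications to homology cobordism go through correction terms, and defining these requires knowledge of the flavor $\HFI$, in which $U$ is inverted. If $b_1(Y)\leq 1$, each graded piece of $\HF(Y,\s)$ has dimension at most one, so $\iota$ acts as the identity. This is the setting of the correction terms in \cite{HM} and \cite{Joh}.

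The ordinary group $\HF$ is understood for all Betti numbers. Ozsv\'ath and Szab\'o \cite{OSprop} calculated it for $b_1\leq 2$. Lidman \cite{Lid} proved that in torsion Spin$^c$ structures it is determined by the integral cohomology ring (see also \cite{Lid2}), and Lin and Miller Eismeier \cite{LME} gave an algebraic model for it through monopole Floer homology. For the involution we know of no general result once $b_1\geq 2$.

\begin{question}\label{question}
How does $\iota$ act on $\HF(Y,\s)$? Which classical invariants of $(Y,\s)$, if any, determine $\HFI(Y,\s)$?
\end{question}

The closest result is in gauge theory. Lin \cite{Lin} proved that the bar version of $\mathrm{Pin}(2)$-monopole Floer homology is determined by the integral triple cup product together with the Rokhlin invariants. His proof uses the index of a family of Dirac operators and does not apply to Heegaard Floer homology. We will see that for $\HFI$ the Rokhlin invariants alone suffice.

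We need some notation. Put $b=b_1(Y)$ and
\[
R=\F[U,U^{-1}],\qquad V=H^1(Y;\Z)\otimes\F,\qquad \A=\A(Y)=R\otimes\Lambda^*V^*.
\]
Since $V^*=(H_1(Y;\Z)/\Tors)\otimes\F$, the group $\HF(Y,\s)$ is a graded module over the commutative ring $\A$. Here $U$ has degree $-2$ and $V^*$ has degree $-1$. Ranks are taken over $R$. The expression $1+U^{-1}xy$ turns sums in $x\in V^*$ or in $y\in V^*$ into products, and it equals $1$ when $x=y$. Hence there is a homomorphism from $\Lambda^2V^*$ to the degree zero units of $\A$, given by
\begin{equation}\label{exp}
e\Big(\sum_i x_i\wedge y_i\Big)=\prod_i\big(1+U^{-1}x_iy_i\big).
\end{equation}
It is injective, and $e(\beta)^2=1$ for all $\beta$.

The spin structures inducing $\s$ form an affine space $\Spin(Y,\s)$ over $V$. Let $\Rok(Y,\sigma)\in\Z/16$ be the signature of a spin four-manifold bounded by $(Y,\sigma)$. Fixing $\sigma_0\in\Spin(Y,\s)$, we define the \emph{Rokhlin function}
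\[
\rho:\Spin(Y,\s)\to\F,\qquad \rho(\sigma)=\tfrac18\big(\Rok(Y,\sigma)-\Rok(Y,\sigma_0)\big).
\]
It is a polynomial of degree at most three, and its third finite difference is the mod $2$ reduction of the triple cup product form $\mu_Y$ on $H^1(Y;\Z)$. See \cite{Tur} or \cite[Proposition 1]{Lin}. If $p$ is a function of degree at most two, we call its second finite difference the \emph{polar form} of $p$. This is an alternating form on $V$, which we regard as an element of $\Lambda^2V^*$.

\begin{theorem}\label{main}
Let $\s_1$ and $\s_2$ be self-conjugate \emph{Spin}$^c$ structures on $Y_1$ and $Y_2$, with Rokhlin functions $\rho_1$ and $\rho_2$. Let $\Phi:\Spin(Y_1,\s_1)\to\Spin(Y_2,\s_2)$ be an affine isomorphism, and use its linear part to identify $\A(Y_1)$ with $\A(Y_2)$. Suppose $\rho_1+\rho_2\circ\Phi$ has degree at most two, with polar form $\beta$. Then there is a homogeneous isomorphism of $\A$-modules $f:\HF(Y_1,\s_1)\to\HF(Y_2,\s_2)$ such that
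\[
\iota\circ f=e(\beta)\cdot f\circ\iota .
\]
In particular, if $\rho_1+\rho_2\circ\Phi$ is affine, then $\HFI(Y_1,\s_1)\cong\HFI(Y_2,\s_2)$ as relatively graded $R[Q]/(Q^2)$-modules.
\end{theorem}

There is no hypothesis on $b_1$, on torsion in homology, or on the integral triple cup products. The next theorem shows that the quadratic part of $\rho$ is needed.

\begin{theorem}\label{even}
Suppose $\mu_Y$ is even. Let $\beta$ be the polar form of $\rho$, and let $2r$ be its rank. Then $\HF(Y,\s)$ is a free $\A$-module on one generator, and $\iota$ is multiplication by $e(\beta)$. Ignoring gradings,
\[
\HFI(Y,\s)\cong\big(R[Q]/(Q^2)\big)^{2^{b-r}}\oplus R^{\,2^b-2^{b-r}}.
\]
\end{theorem}

For example, the circle bundle of Euler number one over a surface of genus $g$ has the cohomology ring of $\#^{2g}S^1\times S^2$. The ranks of $\HFI$ for these two manifolds are $4^g+2^g$ and $2\cdot 4^g$.

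\begin{theorem}\label{odd}
Suppose that in some affine coordinates $\rho=c+p$, where $p$ has degree at most two and $c$ is a sum of polynomials of the form
\[
x_0(x_1x_2+x_3x_4+\dots+x_{2g-1}x_{2g})
\]
in pairwise disjoint sets of coordinates. Then $\iota$ acts on $\HF(Y,\s)$ as multiplication by $e(\beta)$, where $\beta$ is the polar form of $p$. The hypothesis holds for every $(Y,\s)$ with $b_1(Y)\leq 5$.
\end{theorem}

Theorem~\ref{main} answers the second part of Question~\ref{question} for all three-manifolds. It reduces the first part to one manifold for each alternating three-form over $\F$. We do not give a closed formula for $\iota$ for the forms not covered by Theorem~\ref{odd}.

Here is an outline of the argument. The trace of a nonzero surgery on a nullhomologous knot induces an isomorphism on $\HF$, but this need not commute with $\iota$. By the adjunction relation, the error is $e(\beta_\Sigma)$, where $\beta_\Sigma$ is the cup product form of a capped-off Seifert surface. By the congruence for characteristic surfaces, the polar form of the change in $\rho$ is also $\beta_\Sigma$. We then remove torsion and apply a theorem of Cochran, Gerges, and Orr \cite{CGO}, as Lidman does for $\HF$ in \cite{Lid}. This proves Theorem~\ref{main} when the integral triple cup products agree. To pass from integral to mod $2$ forms, we take connected sums with a manifold whose triple cup product is $2$ and cancel its homology with two-handles. The last two sections contain the calculations.

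\section{Review of the Cobordism Maps}

We first list the properties of Heegaard Floer homology that we use. All manifolds have basepoints, handles are attached away from them, and cobordisms carry the product path between basepoints. From now on $\iota$ denotes the map on homology.

\begin{itemize}
\item[(F1)] Let $W:Y\to Y'$ be a cobordism, and let $\ft$ be a Spin$^c$ structure that is torsion on both ends. The map $F_{W,\ft}$ on $\HF$ has degree $(c_1(\ft)^2-2\chi(W)-3\sign(W))/4$. It extends to maps $F_{W,\ft}(\zeta\otimes\cdot)$ for $\zeta\in R\otimes\Lambda^*(H_1(W)/\Tors)$, and a class coming from either end acts by the usual homology action on that end. These maps satisfy the composition law. They and $\iota$ are natural under diffeomorphisms. The map $\iota$ is $\A$-linear, and
\[
\iota\circ F_{W,\ft}=F_{W,\bar\ft}\circ\iota.
\]
See \cite[Section 3]{OStri}, \cite{JTZ}, \cite{Zgraph}, and \cite[Section 3]{HMZ}.

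\item[(F2)] If $W$ consists of one two-handle, $b_2^-(W)=1$, and $\ft$ is torsion on both ends, then $F_{W,\ft}$ is an isomorphism on $\HF$ \cite[Proposition 9.4]{OSabs}.

\item[(F3)] There is an isomorphism
\[
\HF(Y_1,\s_1)\otimes_R\HF(Y_2,\s_2)\cong\HF(Y_1\#Y_2,\s_1\#\s_2)
\]
for torsion $\s_i$. For self-conjugate $\s_i$ it carries $\iota\otimes\iota$ to $\iota$ \cite[Theorem 1.1]{HMZ}. It is induced by a graph cobordism \cite[Section 5]{HMZ}, so it commutes with the homology actions and with two-handles attached to a summand.

\item[(F4)] For torsion $\s$, there is a spectral sequence of $\A$-modules from $R\otimes\Lambda^*V$ to $\HF(Y,\s)$, where $V^*$ acts on $\Lambda^*V$ by contraction. See \cite[Theorem 10.12]{OSprop} and \cite[Section 3]{LR}.

\item[(F5)] Let $\cHF(Y)$ be the infinity flavor over the field $\F[[U,U^{-1}]$, summed over all Spin$^c$ structures. Only the torsion ones contribute \cite[Section 2]{MO}. A cobordism induces $F_W=\sum_\ft F_{W,\ft}$ on these groups. For a knot in $Y$ with framing $\lambda$, the two-handle cobordisms give an exact triangle
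\[
\cHF(Y)\to\cHF(Y_\lambda)\to\cHF(Y_{\lambda+1})\to\cHF(Y).
\]
See \cite[Section 9]{OSprop}, \cite{OSlec}, and \cite[Section 2]{MO}.
\end{itemize}

We note three consequences. First, every graded $R$-module is free. Thus $CF^\infty(Y,\s)$ is homotopy equivalent to its homology, and a homogeneous chain map is determined up to homotopy by its effect on homology. It follows that
\begin{equation}\label{cone}
\HFI(Y,\s)\cong H_*\big(\HF(Y,\s)\otimes\F[Q]/(Q^2),\ Q(1+\iota)\big).
\end{equation}
In particular, $\rk\HFI=2\rk\ker(1+\iota)$, and the last sentence of Theorem~\ref{main} follows from the rest. For the same reason, exactness of a sequence of homogeneous maps can be checked after completion.

Second, (F4) gives $\rk\HF(Y,\s)\leq 2^b$. If equality holds, the spectral sequence collapses, so the generator of $\Lambda^bV^*$ acts nontrivially on some homogeneous element $\theta$. Every nonzero homogeneous ideal of $\A$ contains $\Lambda^bV^*$, so $\theta$ has trivial annihilator. Comparing ranks, we see that $\theta$ freely generates $\HF(Y,\s)$ over $\A$.

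Third, $\HF(\#^bS^1\times S^2)$ in the torsion Spin$^c$ structure is freely generated over $\A$ by the unique nonzero element of top degree in $HF^-$. This element is fixed by $\iota$ and by based orientation-preserving diffeomorphisms. Hence $\iota$ is the identity for this manifold. Its Rokhlin function is zero, since every spin structure extends over $\natural^bS^1\times B^3$.

Our remaining tool is the adjunction relation of Ozsv\'ath and Szab\'o \cite{OSsymp}, in the form proved by Zemke. Let $\Sigma\subset W$ be a closed, connected, oriented surface, and let $\{A_i,B_i\}$ be a geometric symplectic basis of curves on it. We write $\beta_\Sigma=\sum A_i\wedge B_i$, taken in the second exterior power of $(H_1(W)/\Tors)\otimes\F$. As an alternating form, $\beta_\Sigma(v,w)=\langle v\smile w,[\Sigma]\rangle$.

\begin{theorem}[Zemke]\label{adjunction}
Let $j=\frac12(\langle c_1(\ft),[\Sigma]\rangle-\Sigma\cdot\Sigma)$. Then, on $\HF$,
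\[
F_{W,\ft-\PD[\Sigma]}=U^j\,F_{W,\ft}\big(e(\beta_\Sigma)\otimes\cdot\big).
\]
\end{theorem}

\begin{proof}
The theorem in \cite[Section 1.3]{Zgr} reads as follows. Suppose a circle divides $\Sigma$ into connected pieces $\Sigma_w$ and $\Sigma_z$ with $g(\Sigma_w)-g(\Sigma_z)=j$. Then
\[
F_{W,\ft}(\xi(\Sigma_w)\otimes\cdot)=F_{W,\ft-\PD[\Sigma]}(\xi(\Sigma_z)\otimes\cdot),
\]
where $\xi=\prod(U+A_iB_i)$, the product being over a symplectic basis of the piece. Begin with $\Sigma_z$ a disk, and add small trivial handles to either piece until the condition on genera holds. Then $\xi(\Sigma_w)=U^{g(\Sigma_w)}e(\beta_\Sigma)$ and $\xi(\Sigma_z)=U^{g(\Sigma_z)}$.
\end{proof}

\section{Surgery on Nullhomologous Knots}

It is convenient to turn the conclusion of Theorem~\ref{main} into an equivalence relation.

\begin{definition}
A \emph{marked manifold} is a three-manifold $Y$ with a spin structure $\sigma$ and an isomorphism $H_1(Y;\Z)/\Tors\cong\Z^b$. We write $\HF(Y)$ for its Floer homology in the Spin$^c$ structure induced by $\sigma$. We regard $\mu_Y$ as an element of $\Lambda^3\Z^b$, and we put
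\[
\rho_Y(v)=\tfrac18\big(\Rok(Y,\sigma+v)-\Rok(Y,\sigma)\big),\qquad v\in V=\F^b.
\]
Two marked manifolds with the same $b$ are \emph{compatible}, written $Y\sim Y'$, if the following two conditions hold. The function $\rho_Y+\rho_{Y'}$ has degree at most two. There is a homogeneous $\A$-linear isomorphism $f:\HF(Y)\to\HF(Y')$ with $\iota f=e(\beta)f\iota$, where $\beta$ is the polar form of $\rho_Y+\rho_{Y'}$.
\end{definition}

Compatibility is an equivalence relation because $e$ is a homomorphism. Our goal is to show that $Y\sim Y'$ whenever $\mu_Y\equiv\mu_{Y'}\pmod 2$.

\begin{lemma}\label{translate}
For $v\in V$, the element $e(\mu_Y(v,\cdot,\cdot))$ acts as the identity on $\HF(Y)$. Consequently $(Y,\sigma)\sim(Y,\sigma+v)$.
\end{lemma}

\begin{proof}
Let $\Sigma\subset Y\times I$ be a connected surface representing the class in $H_2(Y)$ dual to an integral lift of $v$. Then $\beta_\Sigma=\mu_Y(v,\cdot,\cdot)$. The class $\PD[\Sigma]$ vanishes in $H^2(Y\times I)$ and $j=0$, so Theorem~\ref{adjunction} gives the first claim. The sum of the two Rokhlin functions is $w\mapsto\rho_Y(w)+\rho_Y(v+w)+\rho_Y(v)$, whose polar form is $\mu_Y(v,\cdot,\cdot)$. We may therefore take $f$ to be the identity.
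\end{proof}

Let $K\subset Y$ be nullhomologous and let $n\neq0$. The trace $W$ of $n$-surgery identifies $H_1/\Tors$ of $Y$ with that of $Y_n(K)$. The triple cup products agree under this identification, since all classes in $H^1(\,\cdot\,;\Z)$ extend over $W$.

\begin{proposition}\label{surgery}
For every spin structure $\sigma'$ on $Y'=Y_n(K)$, there is a spin structure $\sigma$ on $Y$ such that $(Y,\sigma)\sim(Y',\sigma')$.
\end{proposition}

\begin{proof}
Let $\Sigma\subset W$ be a connected Seifert surface for $K$, capped off by the core of the handle and pushed into the interior. The obstruction to extending a pair $(\sigma,\sigma')$ over $W$ lies in
\[
H^2(W,\partial W;\F)\cong H_2(W;\F)=H_2(Y;\F)\oplus\F\cdot[\Sigma].
\]
Changing $\sigma$ by a class in $H^1(Y;\F)$ changes the obstruction by the dual class in $H_2(Y;\F)$. We choose $\sigma$ so that the obstruction is $\epsilon[\Sigma]$, with $\epsilon\in\{0,1\}$. There is then a Spin$^c$ structure $\ft$ on $W$ which extends those induced by $\sigma$ and $\sigma'$ and has $c_1(\ft)=\epsilon\PD[\Sigma]$. Its conjugate is $\bar\ft=\ft-\epsilon\PD[\Sigma]$.

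Suppose $n<0$. By (F1) and (F2), $f=F_{W,\ft}$ is a homogeneous $\A$-linear isomorphism. If $\epsilon=1$, then Theorem~\ref{adjunction} applies with $j=0$. So for either value of $\epsilon$,
\begin{equation}\label{twist}
\iota f=F_{W,\bar\ft}\,\iota=e(\epsilon\beta_\Sigma)\,f\iota.
\end{equation}
If $n>0$, we reverse the orientation of $W$ and regard it as a two-handle cobordism from $Y'$ to $Y$. The same argument gives an isomorphism satisfying (\ref{twist}), and its inverse also satisfies (\ref{twist}).

It remains to show that $\rho_Y+\rho_{Y'}$ has polar form $\epsilon\beta_\Sigma$. Each $v\in V$ extends over $W$. If $\epsilon=0$, then $W$ is a spin cobordism from $\sigma+v$ to $\sigma'+v$ for all $v$, and so $\rho_Y=\rho_{Y'}$.

If $\epsilon=1$, then $(\sigma,\sigma')$ extends to a spin structure on $W-\Sigma$ which does not extend across $\Sigma$. This induces a quadratic refinement $q$ of the intersection form on $H_1(\Sigma;\F)$. Adding $v$ to the spin structure replaces $q$ by $q+v|_\Sigma$. Cap off both ends of $W$ by spin manifolds. The generalized Rokhlin congruence \cite[Section 6]{KT} gives
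\[
\Rok(Y',\sigma'+v)-\Rok(Y,\sigma+v)\equiv\sign(W)-\Sigma\cdot\Sigma+8\Arf(q+v|_\Sigma)\pmod{16}.
\]
Now $\Arf(q+v|_\Sigma)=\Arf(q)+q(\PD(v|_\Sigma))$. This is a quadratic function of $v$ with polar form $\beta_\Sigma$.
\end{proof}

We also record the effect of zero surgery. Suppose $H_1(Y;\Z)$ is torsion-free, so that $Y$, $Y_{-1}(K)$, and $Y_0(K)$ each have one torsion Spin$^c$ structure. Let $\beta_K=\sum A_i\wedge B_i\in\Lambda^2H_1(Y;\Z)$, where $\{A_i,B_i\}$ is a symplectic basis on a chosen Seifert surface. Every element of $\Lambda^2H_1(Y;\Z)$ arises in this way, since the bands of the surface can follow arbitrary loops. If $x$ denotes the suitably oriented meridian of $K$, then
\begin{equation}\label{zerocup}
\mu_{Y_0(K)}=\mu_Y+x\wedge\beta_K.
\end{equation}
Indeed, the classes vanishing on $x$ extend over the trace, and the remaining generator of $H^1(Y_0(K))$ is dual to the capped-off surface.

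\begin{lemma}\label{zero}
Let $W$ be the trace of $(-1)$-surgery on $K$. Let $F_k$ be the map of the \emph{Spin}$^c$ structure $\ft_k$ that is torsion on the ends and has $\langle c_1(\ft_k),[\Sigma]\rangle=2k+1$. Then
\[
F_W=u\cdot F_0\circ(1+e(\beta_K))
\]
for a unit $u\in\F[[U]]$. Hence $\rk\HF(Y_0(K))$ is twice the rank of the kernel of $1+e(\beta_K)$ on $\HF(Y)$.
\end{lemma}

\begin{proof}
We have $\ft_{k+1}=\ft_k-\PD[\Sigma]$, so Theorem~\ref{adjunction} gives $F_{k+1}=U^{k+1}F_k\,e(\beta_K)$. Thus $F_k=U^{k(k+1)/2}F_0\,e(\beta_K)^k$ for all $k\in\Z$. The integers $k$ and $-k-1$ give the same power of $U$ and have opposite parity. Summing over $k$ proves the formula, with $u=\sum_{k\geq0}U^{k(k+1)/2}$. Since $F_0$ is an isomorphism, the last claim follows from (F5).
\end{proof}

\section{Manifolds with the Same Triple Cup Product}

We use two results from three-manifold topology. The first is \cite[Lemma 2.1]{Lid}, where it is credited to Manolescu.

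\begin{lemma}[Manolescu]\label{split}
For any $Y$, there is a connected sum $L$ of lens spaces such that $Y\#L$ is integral surgery on a link in $S^3$ with all pairwise linking numbers zero.
\end{lemma}

The second is from \cite[Section 3]{CGO}. We recall the proof, since we need to keep track of the identification of homology groups.

\begin{theorem}[Cochran--Gerges--Orr]\label{cgo}
Suppose $H_1(Y_1;\Z)$ and $H_1(Y_2;\Z)$ are identified with $\Z^b$ so that $\mu_{Y_1}=\mu_{Y_2}$. Then a sequence of $\pm1$-surgeries on nullhomologous knots turns $Y_1$ into $Y_2$ and induces the given identification.
\end{theorem}

\begin{proof}
The identifications give maps $Y_i\to T^b$ with the same class in $\Omega_3(T^b)=H_3(T^b)=\Lambda^3\Z^b$. Let $W$ be a connected cobordism between them over $T^b$, with no zero- or four-handles. Since $\pi_1(Y_1)\to\Z^b$ is onto, each one-handle is crossed once by a circle that is nullhomotopic in $T^b$. Surgery on this circle trades the one-handle for a two-handle. We treat the three-handles in the same way, working from $Y_2$.

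Now $W$ is the trace of a framed link in $Y_1$. The components are nullhomologous, since they are trivial in $H_1(T^b)$. The linking matrix is unimodular, since $H_1(Y_2)$ is the direct sum of $\Z^b$ and its cokernel. After adding unknots with framings $1$ and $-1$, the matrix is odd and indefinite, so it can be diagonalized by handleslides.
\end{proof}

\begin{proposition}\label{samecup}
Every marked manifold is compatible with one that has torsion-free $H_1$ and the same triple cup product. Any two marked manifolds with $\mu_{Y_1}=\mu_{Y_2}$ are compatible.
\end{proposition}

\begin{proof}
Take $L$ as in Lemma~\ref{split}, with any spin structure. Then $Y\sim Y\#L$, by (F3) and the additivity of the Rokhlin invariant. Let $Y^\circ$ be the surgery on the zero-framed components of the link. Its first homology is torsion-free. Each of the other components has a Seifert surface disjoint from the rest of the link. So $Y\#L$ is obtained from $Y^\circ$ by successive nonzero surgeries on nullhomologous knots. Proposition~\ref{surgery} now gives the first claim.

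For the second claim, we may assume that both $H_1(Y_i)$ are torsion-free. By Theorem~\ref{cgo} and Proposition~\ref{surgery}, $Y_2$ is compatible with $Y_1$ equipped with some spin structure. Any two spin structures on $Y_1$ differ by an element of $V$, so Lemma~\ref{translate} completes the proof.
\end{proof}

\section{Example: Triple Cup Product Two}

Let $m_1,m_2$ be a basis of $H_1(\#^2S^1\times S^2)$, and choose a nullhomologous knot $K$ with $\beta_K=2\,m_1\wedge m_2$. Let $M$ be the zero surgery on $K$, and let $m_3$ be the meridian. By (\ref{zerocup}),
\[
H_1(M;\Z)=\Z^3,\qquad \mu_M=2\,m_1\wedge m_2\wedge m_3.
\]
The Rokhlin function of $M$ has degree at most two. Its polar form $\beta_M$ does not depend on the spin structure.

\begin{proposition}\label{model}
The module $\HF(M)$ is freely generated over $\A(M)$ by a homogeneous element $\theta$, and $\iota\theta=e(\beta_M)\theta$.
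\end{proposition}

\begin{proof}
Since $e(\beta_K)=1$, Lemma~\ref{zero} shows that $\HF(M)$ has rank $8$. (This rank was first calculated in \cite{Lid}.) The module is therefore free on one generator, by (F4).

The map $\iota$ is an $\A$-linear automorphism of degree zero. As $\Lambda^4V^*=0$, it is multiplication by $1+U^{-1}\eta=e(\eta)$ for some $\eta\in\Lambda^2V^*$. Put $\delta=\eta+\beta_M$.

Let $M'$ be $M$ with its marking changed by $g\in SL_3(\Z)$. The corresponding elements for $M'$ are $g\eta$ and $g\beta_M$. Since $\mu_{M'}=\mu_M$, Proposition~\ref{samecup} gives $M\sim M'$. This says that $e(g\eta)=e(\beta_M+g\beta_M)e(\eta)$, and so $g\delta=\delta$. But $SL_3(\Z)$ permutes the seven nonzero elements of $\Lambda^2\F^3$ transitively. Hence $\delta=0$.
\end{proof}

\section{Changing the Triple Cup Product}

Let $Y$ be any closed, connected, oriented three-manifold. Let $\gamma_1\cup\gamma_2\cup\gamma_3$ be a framed link in $Y\#M$ with
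\begin{equation}\label{link}
[\gamma_i]=m_i-a_i,\qquad a_i\in H_1(Y;\Z).
\end{equation}
Write $W:Y\#M\to Y'$ for its trace, and define
\[
G:\cHF(Y)\to\cHF(Y'),\qquad G(z)=F_W(z\otimes\theta).
\]

We will use the following observation several times. Suppose a knot $J\subset Z$ generates an infinite cyclic direct summand of $H_1(Z)$. Then its meridian is nullhomologous in its exterior, so every integral surgery on $J$ has first homology $H_1(Z)/[J]$. Moreover, restriction from the trace to $Z$ is an isomorphism on $H^2$, and the trace has trivial intersection form. In the situation above, it follows that $H_1(Y)\cong H_1(W)\cong H_1(Y')$, that $\sign(W)=0$, and that each Spin$^c$ structure on $Y\#M$ extends uniquely over $W$.

\begin{proposition}\label{iso}
The map $G$ is an isomorphism.
\end{proposition}

\begin{proof}
Call $Z$ \emph{full} if the dimension of $\cHF(Z)$ equals $2^{b_1(Z)}|\Tors H_1(Z)|$, the maximum allowed by (F4). Suppose $Z$ is full and $J\subset Z$ is as in the observation. In the triangle (F5), the groups $\cHF(Z_\lambda)$ and $\cHF(Z_{\lambda+1})$ each have at most half the dimension of $\cHF(Z)$. By exactness, $Z_\lambda$ is full and $\cHF(Z)\to\cHF(Z_\lambda)$ is onto.

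We now induct on $b_1(Y)$. If $b_1(Y)=0$, then $Y\#M$ is full. Applying the previous paragraph to the three handles in turn, we see that $F_W$ is onto. The classes $m_i$ are torsion in $W$, so $F_W$ vanishes on their images. Since $\theta$ generates $\HF(M)$, the map $G$ is onto. Its source and target both have dimension $|H_1(Y)|$, so it is an isomorphism.

If $b_1(Y)>0$, choose a framed knot $J\subset Y$ generating an infinite cyclic summand of $H_1(Y)$. We take it disjoint from the $\gamma_i$ and from the connected sum ball. The manifolds $Y_\lambda$ and $Y_{\lambda+1}$ have smaller first Betti number. In their connected sums with $M$, the link still has the form (\ref{link}). Regarding $J$ also as a knot in $Y'$, we obtain a diagram with exact, three-periodic rows:
\[
\begin{array}{ccccccc}
\cHF(Y)&\to&\cHF(Y_\lambda)&\to&\cHF(Y_{\lambda+1})&\to&\cHF(Y)\\[2pt]
\downarrow G&&\downarrow G_\lambda&&\downarrow G_{\lambda+1}&&\downarrow G\\[2pt]
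\cHF(Y')&\to&\cHF(Y'_\lambda)&\to&\cHF(Y'_{\lambda+1})&\to&\cHF(Y').
\end{array}
\]
The squares commute by (F3) and the composition law, because disjoint two-handles can be attached in either order. By induction, $G_\lambda$ and $G_{\lambda+1}$ are isomorphisms. The five lemma shows that $G$ is one as well.
\end{proof}

\begin{proposition}\label{addtwo}
Let $Y$ be a marked manifold with $H_1(Y;\Z)=\Z^b$, and let $a_1,a_2,a_3\in\Z^b$. There is a marked manifold $Y'\sim Y$ with $H_1(Y';\Z)=\Z^b$ and
\[
\mu_{Y'}=\mu_Y+2\,a_1\wedge a_2\wedge a_3.
\]
\end{proposition}

\begin{proof}
Construct $W$ and $Y'$ as above, and identify $H_1(Y')$ with $\Z^b$ through $W$. Each $v\in H^1(Y;\Z)$ extends uniquely over $W$, and its restriction to $M$ satisfies $v(m_i)=v(a_i)$. A triple product of such classes takes the same value on $Y'$ as on $Y\#M$. This gives the formula for $\mu_{Y'}$.

The obstruction to extending a spin structure from $Y\#M$ over $W$ lies in $H^2(W,Y\#M;\F)$. The coboundary maps $H^1(M;\F)$ isomorphically onto this group. So there is a spin structure $\tau$ on $M$ such that $\sigma\#\tau$ extends, where $\sigma$ is the given spin structure on $Y$. We give $Y'$ the restriction of this extension. Since $\sign(W)=0$,
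\[
\rho_{Y'}(v)=\rho_Y(v)+\rho_M(v|_M).
\]
Thus $\rho_Y+\rho_{Y'}$ has degree at most two. Its polar form $\beta$ is the image of $\beta_M$ under $m_i\mapsto a_i$.

Only one Spin$^c$ structure on $W$ contributes to $G$, namely the one induced by the spin structure. Hence $G$ is the completion of a homogeneous $\A$-linear map $\HF(Y)\to\HF(Y')$. This map is an isomorphism by Proposition~\ref{iso}. Finally, (F1), (F3), and Proposition~\ref{model} give
\[
\iota G(z)=F_W(\iota z\otimes\iota\theta)=F_W\big(\iota z\otimes e(\beta_M)\theta\big)=e(\beta)\,G(\iota z).
\]
The last equality holds because $m_i=a_i$ in $H_1(W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $\sigma_1\in\Spin(Y_1,\s_1)$ and put $\sigma_2=\Phi(\sigma_1)$. The reduction $GL_b(\Z)\to GL_b(\F)$ is onto, so we can choose markings in which the linear part of $\Phi$ is the identity. The third finite difference of $\rho_{Y_1}+\rho_{Y_2}$ vanishes, so $\mu_{Y_2}-\mu_{Y_1}$ is a sum of terms $2\,a_1\wedge a_2\wedge a_3$.

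By Proposition~\ref{samecup}, we may replace $Y_1$ by a compatible manifold with torsion-free homology and the same triple cup product. Repeated use of Proposition~\ref{addtwo} then gives a compatible manifold with triple cup product $\mu_{Y_2}$. This manifold is compatible with $Y_2$, again by Proposition~\ref{samecup}. Hence $Y_1\sim Y_2$.
\end{proof}

\section{Calculations for Even Triple Cup Product}

\begin{proof}[Proof of Theorem~\ref{even}]
Apply Theorem~\ref{main} to $\#^bS^1\times S^2$ and $Y$. This shows that $\HF(Y,\s)\cong\A$ and that $\iota=e(\beta)$.

Choose a basis of $V^*$ in which $\beta=\sum_{i=1}^r x_i\wedge y_i$, and regard $\A$ as a representation of $\Z/2$ over $R$ by means of $e(\beta)$. It is the tensor product of a trivial representation of rank $2^{b-2r}$ with the $r$ representations $R\otimes\Lambda^*\langle x_i,y_i\rangle$. Each of these is the sum of a regular representation, spanned by $1$ and $x_iy_i$, and two trivial ones. The tensor product of a regular representation with a trivial or regular one is a sum of regular representations. So $\A$ is the sum of $2^{b-r}$ trivial representations and $\frac12(2^b-2^{b-r})$ regular ones. In (\ref{cone}), each trivial summand contributes $R[Q]/(Q^2)$, and each regular summand contributes $R^2$ with $Q$ acting by zero.
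\end{proof}

In particular, for $\beta$ of rank $2r$ acting on $\A$,
\begin{equation}\label{count}
2\rk\ker(1+e(\beta))=2^b+2^{b-r}.
\end{equation}

\begin{example}\label{bundles}
Let $B_g\subset\#^{2g}S^1\times S^2$ be the binding of the open book whose page has genus $g$ and one boundary component, and whose monodromy is trivial. The form $\omega=\beta_{B_g}$ has rank $2g$. For $n\neq0$, the result of $n$-surgery is a circle bundle over a genus $g$ surface with Euler number $\pm n$.

Equation (\ref{twist}) gives $\iota=e(\epsilon\omega)$. If $n$ is odd, the trace is not spin, so $\epsilon=1$ and $\HFI$ has rank $4^g+2^g$. If $n$ is even, both $0$ and $[\Sigma]$ are characteristic, so both values of $\epsilon$ occur. The two self-conjugate Spin$^c$ structures then give ranks $2\cdot4^g$ and $4^g+2^g$. Thus $\HFI$ depends on the choice of self-conjugate Spin$^c$ structure, although $\HF$ does not.
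\end{example}

Theorem~\ref{even} also constrains ordinary Heegaard Floer homology.

\begin{corollary}
Suppose $\mu_Y$ is even. If the image of $HF^-(Y,\s)$ in $\HF(Y,\s)$ is generated over $\F[U]\otimes\Lambda^*V^*$ by one homogeneous element, then $\rho$ is affine.
\end{corollary}

\begin{proof}
Such an element freely generates $\HF(Y,\s)$ over $\A$. The image of $HF^-$ is preserved by $\iota$, so $e(\beta)$ involves no negative powers of $U$. Its coefficient of $U^{-1}$ is $\beta$, and hence $\beta=0$.
\end{proof}

\section{Calculations for $b_1\leq5$}

The remaining model manifolds are the products $\Sigma_g\times S^1$, whose Floer homology was studied by Jabuka and Mark \cite{JM}. We determine $\iota$ from the action of the mapping class group.

\begin{lemma}\label{steinberg}
The even and odd parts of $\Lambda^*\F^{2g}$ have no common composition factor as representations of $Sp_{2g}(\F)$.
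\end{lemma}

\begin{proof}
Extend scalars to the algebraic closure, and consider the action of the algebraic group $Sp_{2g}$. The weights of $\Lambda^k$ are sums of $k$ distinct elements of $\{\pm\varepsilon_1,\dots,\pm\varepsilon_g\}$. The dominant ones have the form $\varpi_j=\varepsilon_1+\dots+\varepsilon_j$, with $0\leq j\leq g$ and $j\equiv k\pmod2$. So every composition factor of $\Lambda^k$ is a simple module $L(\varpi_j)$ with $j\equiv k\pmod 2$. Each $\varpi_j$ is zero or fundamental, and hence $2$-restricted. By Steinberg's restriction theorem \cite{St}, simple modules with distinct $2$-restricted highest weights remain simple and pairwise nonisomorphic on $Sp_{2g}(\F)$.
\end{proof}

\begin{proposition}\label{product}
In the torsion \emph{Spin}$^c$ structure on $\Sigma_g\times S^1$, the map $\iota$ is the identity on $\HF$.
\end{proposition}

\begin{proof}
Let $Y=\#^{2g}S^1\times S^2$, and let $Y_{-1}$ and $Y_0=\Sigma_g\times S^1$ be the surgeries on the knot $B_g$ of Example~\ref{bundles}. Consider the cobordisms $Y_{-1}\to Y_0$ and $Y_0\to Y$ in the exact triangle. Seen from $Y_0$, each is a two-handle attached along a generator of an infinite cyclic summand of $H_1$. So each has exactly one Spin$^c$ structure that is torsion on $Y_0$, and this structure is self-conjugate. The induced maps $P$ and $P'$ commute with $\iota$ and have degree $-\frac12$.

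The isomorphism $F_0$ of Lemma~\ref{zero} has degree zero. Put $I=PF_0$. By that lemma, there is an exact sequence
\[
\HF(Y)\xrightarrow{\,1+e(\omega)\,}\HF(Y)\xrightarrow{\ I\ }\HF(Y_0)\xrightarrow{\ P'\ }\HF(Y).
\]
Recall that $\iota$ is the identity on $\HF(Y)$. Therefore $P'(1+\iota)=0$. Also $\iota F_0=F_{-1}=F_0\,e(\omega)$, and so $(1+\iota)I=I(1+e(\omega))=0$. It follows that $1+\iota=I\varphi P'$ for a map
\[
\varphi:\im P'\longrightarrow\HF(Y)/\im(1+e(\omega)).
\]
Since $\iota$ has degree zero, $\varphi$ has degree one.

Let $h$ be a diffeomorphism of the page which is the identity near the boundary. Then $h\times\mathrm{id}$ is a diffeomorphism of the exterior of $B_g$. It extends by the identity over $Y$, $Y_{-1}$, $Y_0$, and the handles. We put the basepoint near the binding, so that it is fixed. By (F1), the induced maps commute with $F_0$, $P$, $P'$, and $\iota$, and hence with $\varphi$. They fix the generator of $\HF(Y)\cong\A$, so they act on this module through the usual action of $Sp_{2g}(\F)$ on $\Lambda^*\F^{2g}$. Every element of $Sp_{2g}(\F)$ arises from some $h$.

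The graded pieces of $\A$ are alternately isomorphic to the even and odd parts of $\Lambda^*\F^{2g}$. In each degree, $\varphi$ is therefore an equivariant map from a submodule of one part to a quotient of the other. By Lemma~\ref{steinberg}, $\varphi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{odd}]
Mark $\Sigma_g\times S^1$ by the class $x_0$ of the circle, a symplectic basis $x_1,\dots,x_{2g}$, and a spin structure that extends over $\Sigma_g\times D^2$. Its Rokhlin function vanishes on the hyperplane $x_0=0$, since all of those spin structures extend over $\Sigma_g\times D^2$. The cubic part is given by the triple cup product, so the function is
\[
x_0(x_1x_2+\dots+x_{2g-1}x_{2g})+x_0\ell,
\]
with $\ell$ an affine function of $x_1,\dots,x_{2g}$. Each $x_0\wedge x_j$ has the form $\mu(v,\cdot,\cdot)$. So by Lemma~\ref{translate}, $e$ of the polar form of $x_0\ell$ acts trivially on $\HF$.

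Let $N$ be the connected sum of one such product for each summand of $c$ and one copy of $S^1\times S^2$ for each unused coordinate. By Proposition~\ref{product} and (F3), $\iota$ is the identity on $\HF(N)$. Furthermore, $\rho_N=c+p_0$, where $p_0$ has degree at most two and its polar form $\beta_0$ is such that $e(\beta_0)$ acts trivially on $\HF(N)$. Theorem~\ref{main} gives an $\A$-linear isomorphism $\HF(N)\cong\HF(Y,\s)$ and shows that $\iota=e(\beta+\beta_0)=e(\beta)$ on the target.

Finally, suppose $b\leq5$. If $b\leq4$, every element of $\Lambda^3V^*$ is zero or decomposable. If $b=5$, then $\Lambda^3V^*\cong\Lambda^2V$, and bivectors are classified by their rank. So in a suitable basis the cubic part of $\rho$ is $0$, $x_0x_1x_2$, or $x_0(x_1x_2+x_3x_4)$.
\end{proof}

Whenever $\iota=e(\beta)$, the rank of $\HFI$ is that of an ordinary Floer group. Indeed, Proposition~\ref{samecup} lets us replace $Y$ by a manifold with torsion-free homology and the same $\A$-module $\HF$. Then (\ref{cone}), (\ref{zerocup}), and Lemma~\ref{zero} give
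\begin{equation}\label{suspend}
\rk\HFI(Y,\s)=\rk\HF(Z),\qquad \mu_Z\equiv\mu_Y+x\wedge\beta\pmod 2,
\end{equation}
where $b_1(Z)=b+1$ and $x$ is the new generator. By Theorem~\ref{main}, any marked manifold $Z$ with this form may be used.

\begin{corollary}
For $b_1(Y)\leq4$, the rank of $\HFI(Y,\s)$ is as follows.
\[
\begin{array}{l|ccccc}
b_1(Y)&0&1&2&3&4\\ \hline
\mu_Y\text{ even},\ r=0&2&4&8&16&32\\
\mu_Y\text{ even},\ r=1&&&6&12&24\\
\mu_Y\text{ even},\ r=2&&&&&20\\
\mu_Y\text{ not even}&&&&12&24\text{ or }20
\end{array}
\]
For the last entry, let $v$ be the nonzero element of $V$ with $\mu_Y(v,\cdot,\cdot)=0$ mod $2$. The rank is $24$ if $\rho(\sigma+v)+\rho(\sigma)$ is independent of $\sigma$, and $20$ otherwise.
\end{corollary}

\begin{proof}
The first three rows follow from Theorem~\ref{even}. By Lemma~\ref{zero} and (\ref{count}), $\HF(\Sigma_g\times S^1)$ has rank $4^g+2^g$. This is $6$ for $g=1$ and $20$ for $g=2$.

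In the last row, the cubic part of $\rho$ is $x_0x_1x_2$ in suitable coordinates. So $\HF(Y,\s)$ has rank $6\cdot2^{b-3}$, by Theorem~\ref{main} and (F3). The elements $e(x_i\wedge x_j)$ with $i,j\leq2$ act trivially, by Lemma~\ref{translate}. If $b=3$, Theorem~\ref{odd} therefore shows that $\iota$ is the identity.

If $b=4$, it shows that $\iota=e(\ell\wedge x_3)$. Here $\ell$ is the linear part of $\sigma\mapsto\rho(\sigma+v)+\rho(\sigma)$, which lies in the span of $x_0,x_1,x_2$. If $\ell=0$, the rank is $24$. Otherwise the form $x_0\wedge x_1\wedge x_2+x\wedge\ell\wedge x_3$ is isomorphic to the mod $2$ triple cup product of $\Sigma_2\times S^1$, and (\ref{suspend}) gives rank $20$.
\end{proof}

\end{document}
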